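\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\res}{\upharpoonright}

\begin{document}

\title{Degrees of categoricity of Boolean algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the complexity of isomorphisms between computable Boolean algebras at all finite levels of the jump hierarchy. For every $n$, a computable Boolean algebra either is relatively $\Delta^0_{n+1}$ categorical, or has two computable copies such that every isomorphism between them computes $\zero^{(n+1)}$. The first case holds exactly for the finite products of algebras from a finite list that depends only on $n$. Thus plain and relative $\Delta^0_{n+1}$ categoricity coincide for Boolean algebras, and the only arithmetical degrees of categoricity of Boolean algebras are the degrees $\zero^{(n)}$. No decidability assumptions are made.
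\end{abstract}

\maketitle

\section{Introduction}

Knowing that two computable structures are isomorphic is not the same as knowing an isomorphism. How much information is needed to find one is among the oldest questions of computable structure theory, and one would like to read the answer off the isomorphism type. If copies of arbitrary degree are allowed, this can be done by means of Scott families \cite{AKMS,Chi}. If only computable copies are allowed, Scott families no longer give the answer. Goncharov \cite{Gon} showed this for computable isomorphisms, and there are counterexamples at all successor levels of the hyperarithmetical hierarchy \cite{GHK}. A computably categorical structure can even have noncomputable Scott rank \cite{Tur}.

In this article we answer the question for Boolean algebras at all finite levels. We work with the following notions.

\begin{definition}
A computable structure $\mathcal S$ is \emph{$\mathbf d$-computably categorical} if $\mathbf d$ computes an isomorphism between any two computable copies of $\mathcal S$. The set of all such degrees $\mathbf d$ is the \emph{categoricity spectrum} of $\mathcal S$. Its least element, if there is one, is the \emph{degree of categoricity} of $\mathcal S$. This degree is \emph{strong} if there are two computable copies such that every isomorphism between them computes it.

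The structure $\mathcal S$ is \emph{$\Delta^0_{n+1}$ categorical} if it is $\zero^{(n)}$-computably categorical. It is \emph{relatively $\Delta^0_{n+1}$ categorical} if for every copy $\mathcal A$ of $\mathcal S$, the $n$-th jump of the diagram of $\mathcal A$ computes an isomorphism onto $\mathcal S$.
\end{definition}

Categoricity spectra were introduced by Fokina, Kalimullin, and Miller \cite{FKM}, and in general they are very diverse. For instance, every degree between $\zero'$ and $\zero''$ is a degree of categoricity \cite{CR}. Bazhenov, Fokina, Rossegger, and San Mauro \cite{BFRS} found similar diversity for embeddings between bi-embeddable structures. For successor $\alpha$, their examples realize each degree d.c.e.\ in and above $\zero^{(\alpha)}$, and also the set of $PA$ degrees over $\zero^{(\alpha)}$. On a cone, by contrast, every degree of categoricity is an iterate of the jump \cite{CH}. It is natural to ask which of these two pictures holds, without rel\-a\-tiv\-iza\-tion, in the classical algebraic classes.

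For Boolean algebras, Goncharov and Dzgoev \cite{GD} and Remmel \cite{Rem} proved that computable categoricity amounts to having finitely many atoms. McCoy described the relatively $\Delta^0_2$ and the relatively $\Delta^0_3$ categorical algebras \cite{McC2,McC3}, and Bazhenov \cite{Baz14} showed that $\Delta^0_2$ categoricity coincides with its relative version. Superatomic algebras are understood at all levels \cite{Ash,Baz13}, and every $\zero^{(\alpha)}$ is the degree of categoricity of some Boolean algebra \cite{Baz16}. To the best of our knowledge, the $\Delta^0_{n+1}$ categorical Boolean algebras have not been described for any $n\geq 2$.

We describe them for every $n$. We define a purely algebraic class of \emph{$n$-simple} algebras. It consists of the finite products of algebras from a finite list. Our main result, Theorem~\ref{thm:main}, is the following dichotomy for a computable Boolean algebra $B$.
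\begin{itemize}
\item If $B$ is $n$-simple, then it is relatively $\Delta^0_{n+1}$ categorical.
\item Otherwise $B$ has two computable copies such that every isomorphism between them computes $\zero^{(n+1)}$.
\end{itemize}
So the categoricity spectrum of a Boolean algebra either is the cone above some $\zero^{(n)}$, or consists of degrees that compute all arithmetical sets.

The main difficulty is that we assume no decidability. One would like to perform a construction relative to a jump and then invert the jump. The known inversion theorems for Boolean algebras cover only four jumps \cite{DJ,Thu,KS}, and there is an obstruction at the fifth \cite{HM14}. We show that a jump can always be inverted if one is allowed to duplicate certain pieces of the algebra. We then show that every complicated algebra has a region that is still complicated, but in which these duplications are harmless. The idea of duplicating pieces comes from Downey and Jockusch \cite{DJ}, who duplicate atoms.

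Section~\ref{sec:simple} introduces $n$-simple algebras. Section~\ref{sec:main} contains the proof of the dichotomy and the explicit lists for $n\leq 3$. Section~\ref{sec:index} gives an application to index sets.

\section{Examples of arithmetically categorical algebras}\label{sec:simple}

In this section we define \emph{finitary} and \emph{$n$-simple} algebras, and we prove the following.

\begin{theorem}\label{thm:simple}
Let $n\in\omega$.
\begin{enumerate}
\item There is a finite list of computable algebras such that the $n$-simple algebras are, up to isomorphism, exactly the finite products of algebras from the list.
\item Every computable $n$-simple algebra is relatively $\Delta^0_{n+1}$ categorical.
\item An algebra is finitary if and only if it is $k$-simple for some $k$.
\end{enumerate}
\end{theorem}

We first fix our conventions. An \emph{algebra} is a nontrivial countable Boolean algebra. A \emph{space} is a nonempty compact metrizable zero-dimensional space. We identify an algebra with its Stone space and its elements with clopen sets. The disjoint sum $\oplus$ of spaces then corresponds to the product of algebras. Neighborhoods are clopen. Partitions are finite and consist of nonzero elements. We often use the following consequence of compactness: if each point $x$ of a space is assigned a neighborhood $N_x$, then there is a partition $U_1,\dots,U_m$ of the space with points $x_i\in U_i\subseteq N_{x_i}$.

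To treat finite and infinite algebras uniformly, we let a \emph{$Y$-computable algebra} be the union of a $Y$-computable chain of finite algebras, with a fixed code for $1$. An infinite algebra of this kind is $Y$-computably isomorphic to one with universe $\omega$.

\subsection{Types of points}
The material in this subsection is essentially Pierce's theory of spaces of finite type \cite{Pie}. The word ``trim'' is borrowed from Apps \cite{Apps}.

Let $L$ be a finite set with a binary relation $\lhd$, let $W$ be an open subset of a space $X$, and let $\ell\colon W\to L$. A label $q$ \emph{accumulates} at $x\in X$ if $x$ is a limit point of $\ell^{-1}(q)$. We call $\ell$ an \emph{$L$-labelling} if for all $x\in W$, a label $q$ accumulates at $x$ exactly when $q\lhd\ell(x)$.

The \emph{profile} of a clopen set $U$ is the function $q\mapsto|U\cap\ell^{-1}(q)|\in\omega\cup\{\infty\}$. A neighborhood $U$ of $x$ is \emph{trim at $x$} if every label occurring in $U\setminus\{x\}$ accumulates at $x$, and $U\subseteq W$ in case $x\in W$. All small enough neighborhoods of $x$ are trim at $x$. The profile of a set trim at $x$ depends only on the label of $x$ (if any) and on the labels that accumulate at $x$.

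\begin{lemma}\label{lem:ext}
Let $F\subseteq X$ and $F'\subseteq X'$ be closed, possibly empty, subsets of spaces, and let $h\colon F\to F'$ be a homeomorphism. Suppose that $X\setminus F$ and $X'\setminus F'$ carry $L$-labellings, that for each $x\in F$ the same labels accumulate at $x$ and $h(x)$, and that $X$ and $X'$ have the same profile. Then $h$ extends to a homeomorphism from $X$ onto $X'$.
\end{lemma}

\begin{proof}
For clopen sets, write $U\sim U'$ if they have the same profile and $h(U\cap F)=U'\cap F'$. This relation is preserved by disjoint unions. We show that if $U\sim U'$, then every partition of $U$ has a refinement $U_1,\dots,U_m$ for which there is a partition $U'_1,\dots,U'_m$ of $U'$ with $U_i\sim U'_i$. By symmetry, Vaught's back-and-forth argument then gives a homeomorphism $H$ with $U\sim H(U)$ for all $U$. Such an $H$ extends $h$.

Choose the refinement so that $U_i$ is trim at a point $x_i$ and, if $x_i\in F$, so that $h(U_i\cap F)$ lies in a set trim at $x'_i:=h(x_i)$. For the $x_i\notin F$, choose distinct points $x'_i\in U'$ with the same labels. Take disjoint clopen sets $U'_i\subseteq U'$, trim at $x'_i$, with $U'_i\cap F'=h(U_i\cap F)$.

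The rest of $U'$ misses $F'$. Partition it into trim sets, and let $V$ be one of them, trim at a point with label $q$. As $U$ and $U'$ have the same profile, $U$ has a point with label $q$ different from all $x_i$. So for some $i$, the label $q$ accumulates at $x_i$, and hence at $x'_i$. Then every label occurring in $V$ accumulates at $x'_i$, and we add $V$ to $U'_i$. In the end each $U'_i$ is still trim at $x'_i$, so $U_i\sim U'_i$.
\end{proof}

Two points, possibly of different spaces, have the same \emph{type} if some homeomorphism between neighborhoods takes one to the other. We write $q\lhd p$, and call $q$ a \emph{predecessor} of $p$, if points of type $q$ accumulate at points of type $p$. This relation is transitive. A space is \emph{finitary} if only finitely many types occur in it. A type is \emph{finitary} if it occurs in a finitary space. On an open set with finitely many types, the types form a labelling. Unless another labelling is specified, profiles and trim sets refer to this one.

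\begin{lemma}\label{lem:types}\leavevmode
\begin{enumerate}
\item Points with the same label under two $L$-labellings have the same type.
\item Finitary spaces with the same profile are homeomorphic. In particular, all sets trim at a point of finitary type $p$ are homeomorphic to a single space $B_p$. Every finitary space is a finite sum of such spaces.
\item A finitary type is determined by its set of predecessors. Hence $\lhd$ is antisymmetric on finitary types, and $B_p\cong B_q$ implies $p=q$.
\item If infinitely many types occur in an open set $O$, then infinitely many finitary types occur in $O$.
\item Each $B_p$ has a computable copy in which the profile of an element is computable.
\end{enumerate}
\end{lemma}

\begin{proof}
For (2), apply Lemma~\ref{lem:ext} with $F=\emptyset$. For (1) and (3), apply it to trim neighborhoods of the two points, with $F$ and $F'$ singletons.

(4) Suppose not. The set $F$ of points of $O$ whose type is not finitary is nonempty and closed in $O$. For $x\in F$, let $D(x)$ be the set of finitary types accumulating at $x$. Choose $x$ with $D(x)$ minimal. Then $D$ is constant on $F\cap U$ for some neighborhood $U\subseteq O$ of $x$. Passing to a clopen subset, we may assume that $F\cap U$ is a singleton or a nonempty perfect set. Give all points of $F\cap U$ one new label, and label the other points of $U$ by their types. This is a labelling. By (1), $U$ is finitary, a contradiction.

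(5) Build a computable tree whose root is labelled $p$. A node labelled $q$ gets one child labelled $q$, and one further child labelled $s$ for each $s\lhd q$. Along each path the labels are eventually constant. Assigning to each path its eventual label gives a labelling, under which a node labelled $q$ has the profile of $B_q$. By Lemma~\ref{lem:ext}, that node is homeomorphic to $B_q$. Every element is a finite disjoint union of nodes.
\end{proof}

\subsection{Measures}
Next we describe the information about an element that we extract from each jump. The definition is a finite truncation of Ketonen's derivative of a measure \cite{Ket}. It plays the role that the back-and-forth invariants play in \cite{HM12}.

Let $M$ be a finite commutative monoid. Write $m\leq n$ if $n=m+l$ for some $l$, and assume that $\leq$ is antisymmetric. We say that $n$ \emph{absorbs} $m$ if $n+m=n$. In this case $n$ absorbs everything below $m$. A \emph{measure} on an algebra is a map $\mu$ into such a monoid that is additive on disjoint elements and vanishes exactly at $0$.

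For a point $x$, let $\mu(x)$ be the least value of $\mu$ on the neighborhoods of $x$. An element $a$ is \emph{pure} if $\mu(a)=\mu(x)$ for some $x\in a$, which we then call a \emph{center} of $a$. In this case every $b\leq a$ containing $x$ has value $\mu(a)$, and the value of every $b\leq a$ missing $x$ is absorbed by $\mu(a)$. Every partition can be refined to a \emph{pure partition}, that is, one with pure members. By compactness, two measures that agree on all points are equal.

\begin{definition}
The \emph{derivative} of a measure $\mu$ is $\mu^+(a)=(\mu(a),S(a),K(a))$, where
\begin{align*}
S(a)&=\{(\mu(b),\mu(c)) : b,c\leq a \text{ are disjoint}\},\\
K(a)&=\{m\in M : m\leq\mu(x)\text{ for some }x\in a\}.
\end{align*}
Let $\mu_0$ be the unique measure with values in $(\{0,1\},\max)$, and let $\mu_{k+1}=\mu_k^+$.
\end{definition}

The derivative is again a measure. In the second coordinate we use the subsets of $M^2$ containing $(0,0)$ under elementwise addition, and in the third the subsets of $M$ under union. Thus $\mu_k$ takes values in a finite monoid $M_k$ that does not depend on the algebra. The value $\mu_k(a)$ depends only on the homeomorphism type of $a$, and $\mu_k(x)$ depends only on the type of $x$. For finitary $p$ we have $\mu_k(B_p)=\mu_k(p)$, so $B_p$ is pure.

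The set $S(a)$ is c.e.\ in the algebra and $\mu$. The set $K(a)$ is co-c.e., because for $a\neq0$ we have $m\in K(a)$ if and only if every partition of $a$ has a member of value $\geq m$. Therefore $\mu_k$ is $Y^{(k)}$-computable on every $Y$-computable algebra.

\subsection{Simple algebras}

\begin{definition}
Let $r$ be a finitary type. A space is \emph{$r$-small} if all of its types are predecessors of $r$. The type $r$ is \emph{$n$-simple} if for every $p\lhd r$ and every $r$-small space $H$,
\[ \mu_n(H)=\mu_n(B_p)\ \Rightarrow\ H\cong B_p. \]
An algebra is \emph{$n$-simple} if it is finitary and all of its types are $n$-simple.
\end{definition}

An $n$-simple type is $(n+1)$-simple, and its predecessors are $n$-simple. The next lemma says that a failure of simplicity can always be seen one level higher.

\begin{lemma}\label{lem:witness}
Let $\mu=\mu_k$, and let $r$ be a finitary type that is not $k$-simple. Then there is $p\lhd r$ for which one of the following holds:
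\begin{enumerate}
\item[(i)] $\mu(p)=\mu(q_1)+\dots+\mu(q_l)$ for some $q_1,\dots,q_l\lhd r$ with all $\mu(q_i)<\mu(p)$;
\item[(ii)] for some $q\lhd r$, the value $\mu(p)$ absorbs $\mu(q)$, but $(\mu(p),\mu(q))\notin S(B_p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that both fail for all $p\lhd r$. Let $L=\{\mu(p):p\lhd r\}$, and put $m\lhd n$ if $n$ absorbs $m$. Since (i) fails, every $r$-small space with value in $L$ is pure.

We claim that $y\mapsto\mu(y)$ is an $L$-labelling of every $r$-small space. A label accumulating at $y$ is absorbed by $\mu(y)$, as $y$ is a center of its small neighborhoods. Conversely, let $\mu(y)$ absorb $m\in L$. Since (ii) fails, every trim neighborhood of $y$ contains disjoint elements with values $\mu(y)$ and $m$. One of them has value $m$ and misses $y$: if the second contains $y$, then $m=\mu(y)$ and we take the first. This element is pure, so it contains a point with label $m$. The claim follows.

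Now let $p\lhd r$, and let $H$ be $r$-small with $\mu(H)=\mu(B_p)$. Both $H$ and $B_p$ are pure, so for the $L$-labelling they are trim at points with label $\mu(p)$. By Lemma~\ref{lem:ext}, $H\cong B_p$. So $r$ is $k$-simple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
(1) If $r$ is $n$-simple, then $\mu_n$ is injective on the predecessors of $r$, so there are at most $|M_n|$ of them. By Lemma~\ref{lem:types}(1), $r$ is determined by the isomorphism type of the finite pointed structure $(\{r\}\cup\{p:p\lhd r\},\lhd,r)$. So there are finitely many $n$-simple types $r$. The list consists of the corresponding algebras $B_r$.

(2) After fixing a finite partition, we may assume that the algebra is $B_r$, trim at $x$, with $r$ an $n$-simple type. It suffices to compute the profile of an element from $\mu_n$ in an arbitrary copy. Indeed, elements with equal profiles are homeomorphic, so we can then build an isomorphism by back-and-forth.

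Call $b$ \emph{certified} if $\mu_n(b)=\mu_n(p)$ for some $p\lhd r$. We claim that then $b\cong B_p$. This is clear if $b$ is $r$-small. Otherwise $x\in b$ and $r$ is not its own predecessor. Then $\mu_n(p)=\mu_n(r)$ absorbs $\mu_n(q)$ for all $q\lhd r$. By simplicity $B_p\oplus B_q\cong B_p$, so $q\lhd p$. Thus $p$ and $r$ have the same predecessors, and $r=p\lhd r$, a contradiction.

Every $r$-small element is a disjoint union of certified elements, and such a decomposition tells us its profile. If $r\lhd r$, all nonzero elements are $r$-small and we are done. Otherwise, given $b$, we search for such a decomposition, possibly empty, of $b$ or of its complement. In the second case $x\in b$, so $b\cong B_r$.

(3) Let $r$ be finitary. We show that only finitely many $k$ have a witness as in Lemma~\ref{lem:witness}. If $(p,q)$ witnesses (ii) for $k$, then $k+1$ is the least index $j$ with $\mu_j(B_p\oplus B_q)\neq\mu_j(B_p)$. So each pair serves for at most one $k$. If $p$ and $\Sigma=\{q_1,\dots,q_l\}$ witness (i) for $k$, then no sum of spaces $B_q$ with $q\in\Sigma$ is $\mu_k$-pure of value $\mu_k(p)$. Hence no such sum has value $\mu_j(p)$ for any $j>k$. So each of the finitely many pairs $(p,\Sigma)$ also serves for at most one $k$.
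\end{proof}

\section{Categoricity vs relative categoricity}\label{sec:main}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $B$ be a computable Boolean algebra and $n\in\omega$. If $B$ is $n$-simple, then it is relatively $\Delta^0_{n+1}$ categorical. Otherwise $B$ has two computable copies such that every isomorphism between them computes $\zero^{(n+1)}$.
\end{theorem}

Together with Theorem~\ref{thm:simple}, it immediately gives the following.

\begin{cor}\label{cor:equiv}
For a computable Boolean algebra, being $\Delta^0_{n+1}$ categorical, being relatively $\Delta^0_{n+1}$ categorical, and being $n$-simple are equivalent.
\end{cor}

\begin{cor}\label{cor:degree}
Let $B$ be a computable Boolean algebra. If $B$ is finitary, then it has strong degree of categoricity $\zero^{(n)}$, where $n$ is least such that $B$ is $n$-simple. Otherwise every degree in its categoricity spectrum computes all arithmetical sets.
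\end{cor}

Since every $\zero^{(n)}$ occurs \cite{Baz16}, these are exactly the arithmetical degrees of categoricity of Boolean algebras.

The first half of Theorem~\ref{thm:main} is already proved. For the second half we choose a type $r$ of $B$ that is not $n$-simple. We then build a copy of $B$ in which profiles are hard to compute near \emph{every} point of type $r$. We need three tools: an isomorphism lemma, a lemma on partitions, and a jump inversion theorem.

\subsection{Covers}
Let $\Phi$ be a finite set of finitary types that is closed under predecessors. In any space, the points with type in $\Phi$ form an open set. A \emph{$\Phi$-cover} is a continuous surjection $\pi\colon\widehat X\to X$ that preserves types, and under which each point with type outside $\Phi$ has exactly one preimage. A composition of $\Phi$-covers is a $\Phi$-cover. The following lemma generalizes the Remmel--Vaught theorem on splitting atoms \cite{Rem}.

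\begin{lemma}\label{lem:cover}
Let $\pi\colon\widehat X\to X$ be a continuous surjection of spaces, and let $W\subseteq X$ be an open set whose types are in $\Phi$. Suppose that $\pi$ preserves types on $\widehat W=\pi^{-1}(W)$ and is injective outside $\widehat W$. Then $\pi$ is a $\Phi$-cover, and $X$ is homeomorphic to a clopen subset of $\widehat X$. In particular, the last conclusion holds for every $\Phi$-cover.
\end{lemma}

\begin{proof}
Label $W$ and $\widehat W$ by types. The map $\pi$ restricts to a homeomorphism $h$ between their complements. Let $x\notin\widehat W$. By compactness, the sets $\pi^{-1}(U)$ with $\pi(x)\in U$ form a neighborhood base at $x$. So the same labels accumulate at $x$ and $\pi(x)$. If $U$ is trim at $\pi(x)$, then $\pi^{-1}(U)$ is trim at $x$. Lemma~\ref{lem:ext} now shows that $x$ and $\pi(x)$ have the same type.

The same labels occur in $\widehat W$ and $W$, and each occurs at least as often in $\widehat W$. A label that occurs infinitely often in $\widehat W$ accumulates at some point $x$, hence at $\pi(x)$, so it occurs infinitely often in $W$. For each label $q$ that occurs finitely often, remove from $\widehat X$ disjoint trim neighborhoods of the surplus points with label $q$. Any other label in such a neighborhood accumulates at the remaining points with label $q$, so it still occurs infinitely often. What is left of $\widehat X$ has the profile of $X$, and Lemma~\ref{lem:ext} applies to $h$.
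\end{proof}

\subsection{Stretched partitions}
Fix an algebra with a measure $\mu$. A nonzero element $b\leq a$ is \emph{spare in $a$} if $\mu(a\setminus b)=\mu(a)$. Nonzero elements below a spare element are spare. An element spare in $a$ is spare in every $a'\geq a$. We put
\[ \Sp(a)=\{\mu(b): b\text{ is spare in }a\}=\{m\neq 0:(\mu(a),m)\in S(a)\}. \]
Let $G(a)$ be the set of those members of $\Sp(a)$ that are not sums of strictly smaller members of $\Sp(a)$. Every member of $\Sp(a)$ is a sum of members of $G(a)$. A spare element with value in $G(a)$ is pure, since some member of a pure partition of it must have the same value.

An element $b$ is \emph{indivisible} if it is pure and $(\mu(b),\mu(b))\notin S(b)$. For $\mu_0$ these are the atoms. Purity and indivisibility of $b$ can be read off $\mu^+(b)$.

\begin{definition}
A \emph{stretched partition} of $a$ is a finite list $b_1,\dots,b_l$ whose distinct terms form a partition of $a$, and in which every repeated term is indivisible and spare in $a$.
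\end{definition}

We consider finite multisets of nonzero values. A multiset $e'$ \emph{refines} $e$ if its entries can be divided into groups whose sums are the entries of $e$. For a partition $P$, let $\mu[P]$ be the multiset of the values of its members. For $a\neq0$, let $E(a)$ be the set of all multisets that have a refinement
\[ \mu[P]\uplus d,\qquad\text{where $P$ is a partition of $a$ and $d$ is a multiset over $\Sp(a)$}. \]
Each member of $E(a)$ has sum $\mu(a)$. The set $E(a)$ is uniformly c.e.\ in the algebra and $\mu$.

\begin{lemma}\label{lem:E}\leavevmode
\begin{enumerate}
\item Let $P$ be any pure partition of $a$. Then every member of $E(a)$ has a refinement $\mu[P]\uplus d$ with $d$ a multiset over $G(a)$. In particular, $E(a)$ is determined by $\mu[P]$ and $\Sp(a)$.
\item If $b_1,\dots,b_l$ is a stretched partition of $a$ and $e_i\in E(b_i)$, then $e_1\uplus\dots\uplus e_l\in E(a)$.
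\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $P'$ be a partition of $a$. In the common refinement of $P$ and $P'$, each $c\in P$ is cut into one piece of value $\mu(c)$, which contains a center, and some spare pieces. So $\mu[P']$ has a refinement $\mu[P]\uplus d$ with $d$ over $\Sp(a)$. Now write all spare values as sums of members of $G(a)$.

(2) Refine each $e_i$ to $\mu[P_i]\uplus d_i$, where $P_i$ is a partition of $b_i$ and $d_i$ is over $\Sp(b_i)\subseteq\Sp(a)$. The $P_i$ belonging to the first occurrences of the terms together partition $a$. All members of the other $P_i$ are spare in $a$.
\end{proof}

If $C$ is a finite algebra with a measure and $u\in C$, we write $C[u]$ for the multiset of the values of the atoms of $C$ below $u$. Extensions of such algebras are always finite and extend the measure. Every refinement of $C[u]$ is realized in an extension of $C$.

The point of the next lemma is that $Q$ is chosen before $C$ is known.

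\begin{lemma}\label{lem:split}
Given $a\neq0$, a partition of $a$, and $m\in\omega$, one can find, effectively in the algebra and $\mu^+$, a pure refinement $Q$ of the partition with the following property. Let $C$ be a finite algebra with a measure such that $C[1]\in E(a)$, and let $F$ be a partition of $1$ in $C$ with at most $m$ members. Then there are an extension $C'$ of $C$, a partition $u_1,\dots,u_l$ in $C'$ refining $F$, and a stretched partition $b_1,\dots,b_l$ of $a$ with $\{b_1,\dots,b_l\}=Q$, such that $C'[u_i]\in E(b_i)$ for all $i$.
\end{lemma}

\begin{proof}
Let $P$ be a pure refinement of the given partition, and put $m'=m+|P|$. We search for a pure refinement $Q$ of $P$ such that, for each $g\in G(a)$, the members of $Q$ that are spare in $a$ and have value $g$ either include an indivisible one or number at least $m'$.

To see that $Q$ exists, take for each $g\in G(a)$ a spare element $b$ of value $g$. All elements of value $g$ below $b$ are pure. If there are $m'$ disjoint ones, mark them. Otherwise mark a member of a disjoint family of them of maximum size; it is indivisible. Let $Q$ be a pure refinement of $P$ such that each marked element is a union of members of $Q$. The member containing a center of a marked element is spare, has the same value, and is indivisible if the marked element is.

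Now let $C$ and $F$ be given. By Lemma~\ref{lem:E}(1), we may extend $C$ so that $C[1]=\mu[P]\uplus d$ with $d$ over $G(a)$. We choose the elements $u_i$ and assign them to members of $Q$ in three steps.

First, for $c\in P$, let $c^*\in Q$ contain a center of $c$. Then $\mu(c^*)=\mu(c)$. Assign to $c^*$ the atom corresponding to the entry $\mu(c)$ of $\mu[P]$.

Second, for each $g\in G(a)$, consider the atoms corresponding to the entries $g$ of $d$. If $Q$ has an indivisible spare member of value $g$, assign each of these atoms, separately, to that member. Otherwise $Q$ has $m$ members $b$ of value $g$ that are neither indivisible nor of the form $c^*$. For these we have $g\in\Sp(b)$, so $E(b)$ contains every nonempty multiset $\{g,\dots,g\}$. Group the atoms under consideration according to the member of $F$ they lie in. Assign the unions of the groups to distinct such $b$.

Third, let $b\in Q$ be still unused, say $b\leq c\in P$. Then $\mu(c)$ absorbs $\mu(b)$. Split off a new atom of value $\mu(b)$ from the atom assigned to $c^*$, leaving to $c^*$ a remainder of value $\mu(c)$. Assign the new atom to $b$.

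Every member of $Q$ is now used, and only indivisible spare members are used more than once.
\end{proof}

\subsection{Jump inversion}
A point of a presented algebra is \emph{$Z$-transparent} if it has a finitary neighborhood $U$ such that $Z$ computes the function sending each element below $U$ to its profile. In this subsection $k$ is fixed, and all notions of the previous subsection refer to $\mu=\mu_k$.

\begin{theorem}\label{thm:ji}
Let $A$ be a $Y'$-computable algebra on which $\mu_{k+1}$ is $Y'$-computable. Suppose that $E(1_A)$ is c.e.\ in $Y$, and that all types occurring in indivisible elements of $A$ belong to $\Phi$. Then there is a $Y$-computable algebra $\widehat A$, on which $\mu_k$ is $Y$-computable, such that:
\begin{enumerate}
\item $\mu_k(\widehat A)=\mu_k(A)$, and there is a $\Phi$-cover $\pi$ from the space of $\widehat A$ onto the space of $A$;
\item if $Z\geq_TY$, and $x$ is a $Z$-transparent point of $\widehat A$ whose type is not $k$-simple, then $Z\geq_TY'$ and $\pi(x)$ is $Z$-transparent in $A$.
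\end{enumerate}
Indices for $\widehat A$ and its measure are computable from indices for $A$, $\mu_{k+1}$, and $E(1_A)$.
\end{theorem}

\begin{proof}
For nonzero $a\in A$, let $Q(a,m)$ be given by Lemma~\ref{lem:split}, applied to $m$ and to the partition of $a$ induced by the first $m$ elements of $A$. Let $D(a,m)$ be the finite record consisting of:
\begin{itemize}
\item the partition $Q(a,m)$;
\item for each $b\in Q(a,m)$, the value $\mu(b)$, the set $\Sp(b)$, and whether $b$ is both indivisible and spare in $a$;
\item the string $Y'\res m$.
\end{itemize}
The record determines $G(b)$. Since $b$ is pure, by Lemma~\ref{lem:E}(1) it also gives a c.e.\ index for $E(b)$. The function $D$ is partial $Y'$-computable. Fix a total $Y$-computable approximation $D_s$ that converges to $D$ on its domain.

\smallskip
\emph{Construction.}
We build a $Y$-computable chain $C_0\subseteq C_1\subseteq\cdots$ of finite algebras with a measure $\nu$ into $M_k$. At each stage we also have finitely many \emph{levels} $T_0,\dots,T_l$. A level $T_j$ is a partition of $1$, and its members are called \emph{nodes}. A node $u$ has a label $a_u$ and a $Y$-c.e.\ set $E_u$ of multisets. If $j\geq1$, it also has sets $\Sp_u$ and $G_u$. Let $t_j$ be the stage at which the current $T_j$ was created, and let $m_j=j+|C_{t_j}|$.

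At stage $0$, let $C_0=\{0,1\}$ and $\nu(1)=\mu(1_A)$, which is the sum of any member of $E(1_A)$. The only node of $T_0$ has label $1_A$ and set $E(1_A)$.

At stage $s+1$, let $j<l$ be least such that $D_{s+1}(a_u,m_j)\neq D_s(a_u,m_j)$ for some $u\in T_j$. If there is none, let $j=l$. Cancel all levels after $T_j$. Then search for $s$ steps for extensions $C_s\subseteq C^*\subseteq C$ and a new level $T_{j+1}$ in $C$ satisfying the following conditions.
\begin{itemize}
\item[(C1)] $T_{j+1}$ refines the set of atoms of $C_{t_j}$. For each $u\in T_j$, the labels of the new nodes below $u$ form, according to the record $D_{s+1}(a_u,m_j)$, a stretched partition of $a_u$ whose set of terms is $Q(a_u,m_j)$. The sets $E_w$, $\Sp_w$, $G_w$ of a new node $w$ are those that the record gives for $a_w$.
\item[(C2)] $C[w]\in E_w$ for every node $w$ of $T_0,\dots,T_{j+1}$.
\item[(C3)] If $j\geq1$, then for each $u\in T_j$:
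\begin{itemize}
\item[(a)] all but at most one of the atoms of $C^*$ below $u$ have value in $G_u$;
\item[(b)] if $c\leq u$ is an atom of $C_s$ and $\nu(c)$ absorbs $m\in\Sp_u$, then $C^*$ has disjoint elements below $c$ with values $\nu(c)$ and $m$.
\end{itemize}
\end{itemize}
If the search succeeds, create $T_{j+1}$ and put $C_{s+1}=C$. Otherwise put $C_{s+1}=C_s$. Finally, let $\widehat A=\bigcup_sC_s$.

Note that at every stage $s$ we have $C_s[w]\in E_w$ for all current nodes $w$.

\begin{claim}
Each level is eventually created from the correct records and never cancelled afterwards.
\end{claim}
\begin{proof}
Suppose this holds for $T_j$. Wait until $T_j$ is final and the approximations to $D(a_u,m_j)$, $u\in T_j$, have settled. From then on $T_{j+1}$ is never cancelled. If it exists, it was created from the correct records, since any later change of the approximation would have cancelled it.

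If it never exists, then $C_s$ is constant from then on. So it suffices to show that the objects searched for exist. We work separately below each $u\in T_j$, where $C_s[u]\in E(a_u)$.

Suppose $j\geq1$, so that $a_u$ is pure. From each atom $c$, split off one new atom for each $m\in\Sp(a_u)$ absorbed by $\nu(c)$, leaving a remainder of value $\nu(c)$. This only adds entries from $\Sp(a_u)$, so the resulting multiset is in $E(a_u)$. By Lemma~\ref{lem:E}(1), refine it to $\{\mu(a_u)\}\uplus d$ with $d$ over $G(a_u)$. This gives $C^*$ satisfying (C3), with $C^*[u]\in E(a_u)$. If $j=0$, let $C^*=C_s$.

Now Lemma~\ref{lem:split} gives $C$ and $T_{j+1}$ satisfying (C1), and satisfying (C2) for the new nodes. Condition (C2) for $T_j,\dots,T_0$ follows by repeated use of Lemma~\ref{lem:E}(2).
\end{proof}

From now on $T_j$ and $t_j$ denote the final values. The nodes form a finitely branching tree. As $t_j\to\infty$, every element of $\widehat A$ is a union of nodes of some level. So the points of $\widehat A$ correspond to the paths of the tree. Along the path of a point $x$, the labels shrink to a point $\pi(x)$ of $A$. The map $\pi$ is continuous, and it maps each node $u$ onto $a_u$. By (C2), $\nu(u)=\mu(a_u)$.

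\begin{claim}
The map $\pi$ is a $\Phi$-cover, and $\nu=\mu_k$.
\end{claim}
\begin{proof}
Call a node \emph{repeated} if one of its siblings has the same label. Let $W$ be the union of the labels of repeated nodes. It is open, its types are in $\Phi$, and every point outside $W$ has exactly one preimage.

Each path $u_0\geq u_1\geq\cdots$ has only finitely many repeated nodes. Indeed, let $y$ be its image. For large $j$, the label $a_{u_j}$ is pure with center $y$. Suppose that $u_j$ is repeated for such a $j$, so that $a_{u_j}$ is indivisible. If $a_{u_{i+1}}$ were spare in $a_{u_i}$ for some $i\geq j$, then $a_{u_{i+1}}$ and $a_{u_i}\setminus a_{u_{i+1}}$ would be disjoint elements of value $\mu(y)=\mu(a_{u_j})$ below $a_{u_j}$. This is impossible, so no later node on the path is repeated.

Let $\pi(x)\in W$ have type $p$. Take any node $u\ni x$ so deep that $a_u\subseteq W$ is trim at $\pi(x)$ and no later node on the path of $x$ is repeated. Then $\pi$ maps $u\setminus\{x\}$ onto $a_u\setminus\{\pi(x)\}$. The types occurring in the latter set are exactly the predecessors of $p$. Hence assigning to each point of $\pi^{-1}(W)$ the type of its image is a labelling by $(\Phi,\lhd)$. By Lemma~\ref{lem:types}(1), $\pi$ preserves types on $\pi^{-1}(W)$. By Lemma~\ref{lem:cover}, it is a $\Phi$-cover.

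Consequently $\nu(x)=\mu_k(\pi(x))=\mu_k(x)$ for every point $x$, and so $\nu=\mu_k$.
\end{proof}

This proves (1). For (2), let $Z\geq_TY$, and let $U$ witness that $x$ is $Z$-transparent. Suppose that the type $r$ of $x$ is not $k$-simple.

\begin{claim}
$Z\geq_TY'$.
\end{claim}
\begin{proof}
Take $p\lhd r$ as in Lemma~\ref{lem:witness}. We show how $Z$ computes $t_{j+1}$ from $t_j$, for $j\geq1$. This suffices, because the records used at stage $t_{j+1}$ contain $Y'\res j$.

Run the construction up to stage $t_j$ to obtain $T_j$. Using profiles, find $u\in T_j$ such that $u\cap U$ contains a point of type $r$. Then find disjoint $v_1,v_2\leq u\cap U$ homeomorphic to $B_p$, and a stage $t\geq t_j$ with $v_1,v_2\in C_t$. The label $a_u$ contains a point of type $r$, so $\mu(q)\in\Sp(a_u)$ for all $q\lhd r$.

Suppose that $t_{j+1}=s+1>t$. Then $v_1,v_2\in C_s$. Consider the algebra $C^*$ found at stage $s+1$.

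In case (i) of Lemma~\ref{lem:witness} we have $\mu(p)\notin G(a_u)$. By (C3)(a), one of $v_1,v_2$ is partitioned in $C^*$ into elements of value strictly below $\mu(p)$. This is impossible, as $B_p$ is pure.

In case (ii), let $c$ be the atom of $C_s$ containing a center of $v_1$. It has value $\mu(p)$. By (C3)(b), $(\mu(p),\mu(q))\in S(v_1)=S(B_p)$, again a contradiction.

Hence $t_{j+1}\leq t$. So $t_{j+1}$ is the creation stage of the level $T_{j+1}$ that is current at stage $t$.
\end{proof}

\begin{claim}
The point $\pi(x)$ is $Z$-transparent.
\end{claim}
\begin{proof}
By the previous claim, $Z$ computes $A$ and the labelled tree. Fix a node $u$ with $x\in u\leq U$. Then $a_u$ is a finitary neighborhood of $\pi(x)$.

Call a node $w\leq u$ \emph{exact} if its profile takes only the values $0$, $1$, $\infty$. In this case $a_w$ has the same profile as $w$. For the values $0$ and $1$, this holds because $\pi$ maps $w$ onto $a_w$ and preserves types. For $\infty$, it holds because a type occurs infinitely often in a space if and only if it is a predecessor of a type occurring there.

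Consider the subtree of nodes below $u$ obtained by keeping only one of each set of siblings with equal labels. Let $b\leq a_u$. Every path of the subtree has a node that is trim, hence exact, and whose label is below $b$ or disjoint from $b$. By compactness, $Z$ can find a finite antichain of such nodes that meets all paths of the subtree. Their labels partition $a_u$. The profile of $b$ is the sum of the profiles of those labels that are below $b$.
\end{proof}
The construction is uniform in the given indices, so the theorem is proved.
\end{proof}

\subsection{Proof of the dichotomy}
It remains to find a region of $B$ in which Theorem~\ref{thm:ji} can be applied at every level.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $B$ is not $n$-simple. We will choose values $m_k\in M_k$ for $k\leq n$. Given these, put
\begin{align*}
I_k&=\{b\in B\setminus\{0\}:\mu_j(b)\leq m_j\text{ for all }j\leq k\},\\
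O_k&=\{x:\mu_j(x)\leq m_j\text{ for all }j\leq k\}.
\end{align*}
The set $I_k$ is $\emptyset^{(k)}$-computable, and its union is the open set $O_k$. Whether a point of $B$ lies in $O_k$ depends only on its type. We also put $I_{n+1}=I_n$ and $O_{n+1}=O_n$.

Let $\Phi$ be the set of types that occur, for some $k\leq n$, in a $\mu_k$-indivisible space all of whose types occur in $O_k$. It is closed under predecessors.

\smallskip
\emph{Step 1. The values $m_k$ can be chosen so that $\Phi$ is finite and $O_n$ contains a point of a finitary type $r$ that is not $n$-simple.}

If $B$ is finitary, take $m_k=\mu_k(B)$. Otherwise choose $m_0,\dots,m_n$ in turn, with $m_k$ minimal such that infinitely many types occur in $O_k$. This is possible because $M_k$ is finite. By Lemma~\ref{lem:types}(4), infinitely many finitary types occur in $O_n$. Only finitely many types are $n$-simple, so $r$ exists.

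By minimality, the set $\Psi_k$ of types of the points $x\in O_k$ with $\mu_k(x)<m_k$ is finite. Let $H$ be a $\mu_k$-indivisible space whose types occur in $O_k$, and let $x$ be a center of $H$. Every other point $y$ of $H$ satisfies $\mu_k(y)<\mu_k(x)\leq m_k$, so its type is in $\Psi_k$. Thus $H$ is finitary. By Lemma~\ref{lem:types}(3), the type of $x$ is determined by a subset of $\Psi_k$. Hence $\Phi$ is a finite set of finitary types.

\smallskip
\emph{Step 2. For each $k\leq n+1$ and $b\in I_k$ there is, uniformly in $b$, a $\emptyset^{(k)}$-computable algebra $\Gamma_k(b)$ on which $\mu_k$ is $\emptyset^{(k)}$-computable, such that:}
\begin{itemize}
\item[(a)] \emph{$\mu_k(\Gamma_k(b))=\mu_k(b)$, and there is a $\Phi$-cover from $\Gamma_k(b)$ onto $b$;}
\item[(b)] \emph{if $Z\geq_T\emptyset^{(k)}$ and $\Gamma_k(b)$ has a $Z$-transparent point of type $r$, then $Z\geq_T\emptyset^{(n+1)}$.}
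\end{itemize}

We use downward induction on $k$. Let $\Gamma_{n+1}(b)$ be the algebra of elements of $B$ below $b$.

Now let $k\leq n$ and $b\in I_k$. With oracle $\emptyset^{(k+1)}$ we cut $b$ into pieces. Start with a $\mu_k$-pure partition $P$ of $b$. In round $i$, \emph{retire} every current piece that belongs to $I_{k+1}$, and split every other current piece by the $i$-th element of $B$. The retired pieces are pairwise disjoint, and their union is $b\cap O_{k+1}$.

Let $A$ be obtained from the algebra generated by all pieces by putting a copy of $\Gamma_{k+1}(c)$ below each retired piece $c$. Give each piece its $\mu_{k+1}$-value in $B$, and give each element of $\Gamma_{k+1}(c)$ its $\mu_{k+1}$-value there. By (a) for $k+1$, these values are consistent, and they define a measure $\nu$ on $A$. Both $A$ and $\nu$ are $\emptyset^{(k+1)}$-computable, uniformly in $b$.

A point of $A$ either lies in some $\Gamma_{k+1}(c)$, or is given by a chain of pieces that are never retired, and such a chain shrinks to a point of $b\setminus O_{k+1}$. Using the $\Phi$-covers onto the retired pieces, we obtain a surjection $\rho$ from the space of $A$ onto $b$. It is continuous, since each element of $B$ splits only finitely many pieces. Apply Lemma~\ref{lem:cover}, with $W$ the set of points of $b\cap O_{k+1}$ whose type is in $\Phi$. It shows that $\rho$ is a $\Phi$-cover.

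At a point $x$ of some $\Gamma_{k+1}(c)$ we have $\nu(x)=\mu_{k+1}(x)$. At any other point, $\nu(x)=\mu_{k+1}(\rho(x))=\mu_{k+1}(x)$. Therefore $\nu=\mu_{k+1}$.

We check the other hypotheses of Theorem~\ref{thm:ji} for $Y=\emptyset^{(k)}$. The members of $P$ have the same $\mu_{k+1}$-values in $A$ as in $B$. So $P$ is also a $\mu_k$-pure partition of $1_A$, with the same multiset of $\mu_k$-values, and $\Sp(1_A)=\Sp(b)$. By Lemma~\ref{lem:E}(1),
\[ E(1_A)=E(b). \]
The right-hand side is defined in the computable algebra $B$, so it is c.e.\ in $\emptyset^{(k)}$, uniformly in $b$. Moreover, all types of $A$ occur in $b\subseteq O_k$. So the types occurring in $\mu_k$-indivisible elements of $A$ are in $\Phi$.

Let $\Gamma_k(b)=\widehat A$ and $\pi$ be given by Theorem~\ref{thm:ji}. Then (a) holds with the cover $\rho\circ\pi$. For (b), let $Z\geq_T\emptyset^{(k)}$, and let $x$ be a $Z$-transparent point of type $r$. As $k\leq n$, the type $r$ is not $k$-simple. Hence $Z\geq_T\emptyset^{(k+1)}$, and $\pi(x)$ is a $Z$-transparent point of $A$ of type $r$. Its image under $\rho$ has type $r$, so it lies in $O_{k+1}$. Thus $\pi(x)$ lies in some $\Gamma_{k+1}(c)$ and is $Z$-transparent there. By (b) for $k+1$, we get $Z\geq_T\emptyset^{(n+1)}$.

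\smallskip
\emph{Step 3. The two copies.}

We have $m_0=1$, so $1\in I_0$. By (a) and Lemma~\ref{lem:cover}, some element of the computable algebra $\Gamma_0(1)$ is homeomorphic to $B$. Let $B_1$ be the algebra of elements below it. This is a computable copy of $B$.

Next, fix an element of $B$ that is trim at a point of type $r$. Let $B_0$ be the computable copy of $B$ obtained by replacing this element with the copy of $B_r$ from Lemma~\ref{lem:types}(5). Then $B_0$ has a $\emptyset$-transparent point of type $r$.

Any isomorphism $f\colon B_0\to B_1$ carries this point to an $f$-transparent point of $\Gamma_0(1)$ of type $r$. By (b), $f\geq_T\emptyset^{(n+1)}$.
\end{proof}

\subsection{Case-study: the first four levels}
We now compute the lists for $n\leq3$. For $n\leq 2$ they recover the known descriptions of relative categoricity \cite{GD,Rem,McC2,McC3}.

Let $\mathsf a$ be the type of an isolated point, and let $\mathsf c$ be the type of a point of Cantor space. For a finite set $\Sigma$ of finitary types closed under predecessors, let $\langle\Sigma\rangle$ be the type whose set of predecessors is $\Sigma$. Put $\mathsf b=\langle\mathsf a\rangle$, so that $B_{\mathsf b}$ is the algebra of finite and cofinite subsets of $\omega$. Finally, let $\mathsf d$ and $\mathsf e$ be the types whose sets of predecessors are $\{\mathsf a,\mathsf d\}$ and $\{\mathsf a,\mathsf c,\mathsf e\}$, respectively. They are realized by trees as in the proof of Lemma~\ref{lem:types}(5).

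\begin{proposition}
For $n\leq 3$, a computable Boolean algebra is $\Delta^0_{n+1}$ categorical if and only if it is a finite product of algebras $B_r$ with $r$ in rows $0,\dots,n$ of the following table.
\[
\begin{array}{c|l}
0&\mathsf a,\ \mathsf c\\
1&\mathsf b\\
2&\langle\mathsf a,\mathsf c\rangle,\ \mathsf d\\
3&\langle\mathsf a,\mathsf b\rangle,\ \langle\mathsf a,\mathsf b,\mathsf c\rangle,\ \langle\mathsf a,\mathsf c,\mathsf d\rangle,\ \mathsf e
\end{array}
\]
\end{proposition}

\begin{proof}
Unwinding the definition gives the following.
\begin{itemize}
\item $\mu_1$ tells only whether a space is a single point.
\item $\mu_2$ tells whether a space is infinite. For infinite spaces it records exactly whether the number of atoms is $0$, $1$, or at least $2$.
\item $\mu_3$ tells whether a space has infinitely many atoms. On such spaces it takes three values: one on $B_{\mathsf b}$, one on all other atomic spaces, and one on those that are not atomic.
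\end{itemize}
From this and Lemma~\ref{lem:types}(2), the types in row $n$ are $n$-simple. Conversely, let $r$ be $n$-simple. Note that $\mathsf a\lhd p$ for every type $p\notin\{\mathsf a,\mathsf c\}$.

If $n=0$, then $B_{\mathsf a}\oplus B_{\mathsf a}$ is not $r$-small, so $r\in\{\mathsf a,\mathsf c\}$. If $n=1$, the same holds unless $\mathsf a$ is the only predecessor of $r$.

Let $n=2$. If all predecessors of $r$ are in $\{\mathsf a,\mathsf c\}$, we are done. Otherwise let $p$ be another predecessor. Every infinite $r$-small space with at least two atoms is homeomorphic to $B_p$. So $p$ is unique, $p\lhd p$, and $\mathsf c$ is not a predecessor of $r$. Hence $r=p=\mathsf d$.

Let $n=3$. Suppose first that $r$ has a predecessor $p\neq\mathsf c$ with $B_p$ not atomic. As before, $p$ is unique and $p\lhd p$. There is no infinite atomic $r$-small space $H$, since $H\oplus B_{\mathsf c}$ would have to be homeomorphic to $B_p$. Hence $r=p=\mathsf e$. Now suppose that $r$ has no such predecessor. If $r$ has a predecessor $p\notin\{\mathsf a,\mathsf b,\mathsf c\}$, then $B_{\mathsf b}\oplus B_{\mathsf b}$ is not $r$-small. So $\mathsf b$ is not a predecessor of $r$, and $p=\mathsf d$. Thus the predecessors of $r$ all lie in $\{\mathsf a,\mathsf b,\mathsf c\}$ or all lie in $\{\mathsf a,\mathsf c,\mathsf d\}$. This gives the other eight types.
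\end{proof}

\section{Index sets}\label{sec:index}

For arbitrary structures, computable categoricity has a $\Pi^1_1$-complete index set \cite{DKL}. So does $\zero'$-computable bi-embeddable categoricity \cite{BFRS}. For Boolean algebras, categoricity at each finite level is an arithmetical property.

\begin{theorem}
For every $n$, the index set of the $\Delta^0_{n+1}$ categorical computable Boolean algebras is $\Sigma^0_{n+3}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:simple}(1), there is a uniformly computable list $(A_i)_{i\in\omega}$ of the $n$-simple algebras. By Corollary~\ref{cor:equiv}, a computable algebra $B$ is $\Delta^0_{n+1}$ categorical if and only if there are $i$ and $e$ such that $\varphi_e^{\emptyset^{(n)}}$ is an isomorphism from $A_i$ onto $B$. For fixed $i$ and $e$, this condition is $\Pi^0_{n+2}$.
\end{proof}

Our proofs depend on the finiteness of the monoids $M_k$. They do not determine which sets of upper bounds of the arithmetical degrees are categoricity spectra of Boolean algebras. In particular, we do not know whether every degree in the categoricity spectrum of a computable algebra that is not finitary must compute $\zero^{(\omega)}$.

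\end{document}
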